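\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\E}{\mathbf{E}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\tl}{\underline\theta}
\newcommand{\tu}{\bar\theta}
\newcommand{\R}{\mathbb{R}}

\title{When and How Much Randomization Improves Ratings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal uses a rating to induce a privately informed agent to invest in quality, and a competitive market pays him his expected quality. Xiao (2026) gives one sufficient condition for deterministic ratings to be optimal, another for them to be suboptimal, and an example in which randomization adds $10.69\%$ to expected quality. For single-peaked ability densities, I characterize the optimal ratings and give a necessary and sufficient condition for one of them to be deterministic. Among all densities, Xiao's first condition holds exactly when randomization is worthless under every convex cost. Under the cost $q^p/p$, the ratio of optimal stochastic to optimal deterministic quality has supremum $p^{p/(p-1)}/(p+1)$ over single-peaked densities, which is $4/3$ for quadratic cost. Over all densities, the supremum for quadratic cost is strictly larger and lies between $1.346$ and $1.408$.
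\end{abstract}

\section{Introduction}

Schools and certifiers usually cannot pay for quality, but they control what the market learns about it. A certifier may, for instance, reject products below a standard and disclose the quality of the rest. This rule is called \emph{lower censorship}. She may also disclose at random, which moves expected wages from one quality level to another. When does she gain by doing so, and how much?

Xiao (2026) gives a partial answer for a principal who maximizes expected quality. Lower censorship is optimal if the ability density is single-peaked and its elasticity is increasing past the peak. Randomization is needed if the elasticity fails to be increasing on an interval of types whose quality the best deterministic rating reveals. These conditions leave a gap, even among decreasing densities. On the size of the gain, that paper gives an example with a gain of $10.69\%$ and no upper bound.

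I close the gap for single-peaked densities. The principal's problem is not convex, but for these densities it has the same value as a convex relaxation. This yields necessary and sufficient conditions for any rating to be optimal (Theorem~\ref{thm:kkt}). For lower censorship the conditions are explicit: the elasticity must be increasing among the revealed types, and certain averages of it among the types who bunch at the standard must not be too large (Theorem~\ref{thm:iff}). I also prove a converse to Xiao's sufficiency result that needs no assumption on the shape of the density (Theorem~\ref{thm:robust}).

I then find the largest possible gain for single-peaked densities and power costs (Theorem~\ref{thm:sharp}). With quadratic cost, randomization adds at most one third to expected quality, and this bound is sharp. The proof shows that, in the worst case, random ratings are as powerful as arbitrary transfers that balance the budget ex ante. Both hypotheses matter. Over all densities, the largest gain under quadratic cost lies between $34.6\%$ and $40.8\%$ (Theorem~\ref{thm:all}); I do not determine its exact value. Over all convex costs, the gain is unbounded (Proposition~\ref{prop:unbounded}).

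\paragraph*{Literature Review.}
The model is that of Xiao (2026), the closest earlier work. Zapechelnyuk (2020) solves the deterministic problem for single-peaked densities, and Rodina and Farragut (2020) observe that random grades can raise investment. The reduction of ratings to a majorization constraint is due to Saeedi and Shourideh (2020) and Xiao (2026), the latter using Kleiner, Moldovanu and Strack (2021).

Several of my tools are borrowed. Lagrangian arguments with money burning appear in Amador and Bagwell (2013). Kartik, Kleiner and Van Weelden (2021) obtain necessary and sufficient conditions for interval delegation against lotteries over actions, which differ from random ratings. Lemma~\ref{lem:psi} is the price-function argument of Dworczak and Martini (2019), brought to delegation by Kolotilin and Zapechelnyuk (2025). The sufficiency parts of Theorems~\ref{thm:kkt} and~\ref{thm:iff} simplify arguments of Xiao, and Lemma~\ref{lem:perturb} extends Xiao's Lemma~D.2 to the bunching region. To my knowledge, the exactness of the relaxation, the necessity of the condition on bunched types, the converse in Theorem~\ref{thm:robust}, and the results of Section~\ref{sec:value} are new.

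\section{The Model}

\subsection{Setup}

The agent's type $\theta\in\Theta=[\tl,\tu]$, where $0<\tl<\tu$, has distribution $F$ with a continuously differentiable density $f>0$. Extend $F$ to $\R_+$ and write
\[
G=1-F,\qquad \epsilon_f(\theta)=-\theta f'(\theta)/f(\theta).
\]
Quality $q$ costs the agent $c(q)/\theta$. The function $c$ is continuously differentiable, with $c(0)=c'(0)=0$ and $\lim_{q\to\infty}c'(q)>\tu$, and $c''$ is continuous and positive on $(0,\infty)$.\footnote{Xiao also assumes that $c''$ is continuous at zero. The reduction below does not use this, and dropping it admits $c(q)=q^p/p$ with $1<p<2$. The costs constructed for Theorem~\ref{thm:robust} and Proposition~\ref{prop:unbounded} satisfy the stronger assumption.} Let $q_f(\theta)$ solve $c'(q)=\theta$, let $q_i(\theta)>0$ solve $c(q)=\theta q$, and put $q_{\max}=q_i(\tu)$.

The principal commits to a possibly random map from quality to signals. The agent chooses his quality and may opt out, which yields zero. The market pays the posterior mean of quality given the signal. The principal maximizes $\E[q]$. The words ``increasing'' and ``decreasing'' are meant weakly.

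\subsection{Direct Mechanisms and Feasibility}

Let $q(\theta)$ be quality, $w(\theta)$ the expected wage, and $U(\theta)=\theta w(\theta)-c(q(\theta))$. I call $(q,w)$ a \emph{mechanism} if it is incentive compatible and individually rational, that is, if $w$ is increasing, $U(\theta)=U(\tl)+\int_{\tl}^\theta w$, and $U(\tl)\ge0$. Both schedules are taken to be right-continuous, and left-continuous at $\tu$. A mechanism is \emph{feasible} if
\begin{equation}\tag{MPS}
\int_\theta^{\tu}(q-w)\d F\ge0\quad\text{for all }\theta\in\Theta,\text{ with equality at }\theta=\tl .
\end{equation}
These inequalities imply $w(\tu)\le q(\tu)$, and individual rationality then gives $q(\tu)\le q_{\max}$.

By Xiao (2026, Lemmas 1--5), the outcomes of ratings are exactly the feasible mechanisms, the outcomes of deterministic ratings are those with $w=q$, and an optimal rating exists. Let $V^*$ and $V^D$ be the optimal values over all ratings and over deterministic ratings. If $V^*>V^D$, every optimal rating randomizes.

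It is convenient to describe a mechanism by its wage increments. Mechanisms are exactly the restrictions to $\Theta$ of the pairs
\begin{equation}\label{eq:nu}
w(\theta)=\nu([0,\theta]),\qquad c(q(\theta))=\int_{[0,\theta]}x\d\nu(x),
\end{equation}
where $\nu$ is a finite nonnegative measure on $[0,\tu)$. Given a mechanism, take $\nu=\mathrm{d}w$ on $(\tl,\tu)$ and, if $w(\tl)>0$, add an atom of mass $w(\tl)$ at $c(q(\tl))/w(\tl)$. With this choice, $w=q$ on $\Theta$ implies $w=q$ on $\R_+$. Note that $\E[w]=\int G\d\nu$ and $U(\theta)=\int(\theta-x)_+\d\nu(x)$.

\section{The Deterministic Benchmark}\label{sec:det}

Lower censorship with cutoff type $\theta_0\in[\tl,\tu)$ has the standard $q_0=q_i(\theta_0)$. Put $\theta_c=c'(q_0)>\theta_0$. Types below $\theta_0$ choose zero quality, types in $[\theta_0,\theta_c)$ bunch at $q_0$, and higher types choose $q_f(\theta)$. For $x\in[0,\theta_c)$, let
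\[
R(x)=\frac{F(\theta_c)-F(x)}{\theta_c-x}.
\]
Consider two conditions on the cutoff:
\begin{description}
\item[(S)] $\theta_0$ maximizes $R$ on $[0,\theta_c)$.
\item[(C)] $f$ is decreasing on $[\theta_c,\tu]$.
\end{description}
Every single-peaked density has a cutoff satisfying both, and any such cutoff attains $V^D$ (Xiao 2026, Proposition~1 and Lemma~D.1). If $f$ is decreasing, one can take $\theta_0=\tl$. I use the following dual form of this result.

\begin{lemma}\label{lem:psi}
If $\psi\ge G$ is continuous, convex and decreasing on $\R_+$, then $V^D\le\int_0^{q_{\max}}\psi(c'(x))\d x$. Under \textup{(S)} and \textup{(C)}, some such $\psi$ has bounded support and satisfies $V^D=\int_0^\infty\psi(c'(x))\d x$.
\end{lemma}

\section{Optimal Stochastic Ratings}\label{sec:stoch}

\subsection{A Characterization}

A \emph{multiplier} is a finite measure $M$ on $\Theta$ of the form $m\d F+\bar m\,\delta_{\tu}$, where $m\ge0$ is increasing on $[\tl,\tu)$ and $\bar m\ge0$. Say that $M$ \emph{supports} a mechanism if
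\[
\int(q-w)\d M=0,\qquad \int\frac{\mathrm{d}M}{c'(q)}<\infty,
\]
and, for all $x\in[0,\tu)$,
\begin{equation}\label{eq:L}
L(x):=G(x)-\int_{[x,\tu]}\Bigl(1-\frac{x}{c'(q(\theta))}\Bigr)\d M(\theta)\le0,
\end{equation}
with equality $\nu$-almost everywhere. Here $M$ prices the constraints in (MPS). The number $L(x)$ is the net return to raising the wage of all types above $x$ while demanding the extra quality that leaves type $x$ indifferent.

\begin{theorem}\label{thm:kkt}
A feasible mechanism that is supported by a multiplier is optimal. If $f$ is single-peaked, then every optimal mechanism is supported by a multiplier, and the optimal value is unchanged when the equality requirement in \textup{(MPS)} is dropped.
\end{theorem}

The first sentence is a version of Xiao's certificate (Theorem~A.1), and the second is its converse. Dropping the equality lets the principal burn part of the wage bill, and it makes the problem convex in $\nu$.

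The theorem determines the shape of optimal ratings. On an open interval where (MPS) is slack, $m$ is constant. If $m>0$ and $q$ is strictly increasing there, then $L$ vanishes on the interval. Differentiating $L(x)/x$ gives, for some constant $B$,
\[
c'(q(\theta))=\frac{m\,\theta^2f(\theta)}{(m-1)\,[\theta f(\theta)+G(\theta)]+B}\quad\text{a.e.}
\]
The formula that Xiao (2026, Example~3) certifies for one density and quadratic cost is therefore the general one.

\subsection{When are deterministic ratings optimal?}

\begin{theorem}\label{thm:iff}
Suppose that $\theta_0$ satisfies \textup{(S)} and \textup{(C)}, as some cutoff does whenever $f$ is single-peaked. Then $V^*=V^D$ if and only if either $\theta_c\ge\tu$ or both of the following hold:
\begin{description}
\item[(E1)] $\epsilon_f$ is increasing on $[\theta_c,\tu]$.
\item[(E2)] For every $x\in[\theta_0,\theta_c)$,
\[
\int_x^{\theta_c}\frac{\theta_c(\theta-x)}{\theta(\theta_c-x)}\,\epsilon_f(\theta)\d F(\theta)\le\epsilon_f(\theta_c)\,[F(\theta_c)-F(x)].
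\]
\end{description}
\end{theorem}

For intuition, note that a rating can pay lower types more than their quality only by paying higher types less than theirs. One unit of overpayment near a revealed type $\theta$ raises the expected wage by $\epsilon_f(\theta)$. Condition (E1) rules out profitable transfers between revealed types, and its necessity is Xiao's Proposition~3. The principal can also open a slightly higher grade for the bunched types above $x$, financed by the lowest revealed types. Condition (E2) rules this out. It appears in Xiao's proof as a consequence of increasing elasticity, and the theorem shows that it is exactly what is needed.

\begin{example}
Let $c(q)=q^2/2$, and let $f$ be decreasing on $[1,\tu]$ with $\tu>2$, so that $\theta_0=1$ and $\theta_c=2$.

Suppose first that $f$ is constant on $[2,\tu]$ but not on $[1,2]$. Then (E2) fails at $x=1$. Randomization is valuable even though the elasticity is constant among the revealed types.

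Suppose instead that (E1) holds and that $\epsilon_f\le1.6\,\epsilon_f(2)$ on $[1,2]$. With $u=(\theta-x)/(2-x)$, the weight in (E2) is at most $2u/(1+u)$. Since this bound is increasing and $f$ is decreasing, its $F$-average on $[x,2]$ is at most $2(1-\ln2)<1/1.6$. Hence lower censorship is optimal, however the elasticity oscillates on $[1,2]$.
\end{example}

Xiao's sufficient condition, single-peakedness with increasing elasticity past the peak, says that $\max\{\epsilon_f,0\}$ is increasing. The example shows that it is not necessary for a given cost. It is necessary if the conclusion is to hold for all costs.

\begin{theorem}\label{thm:robust}
For any density $f$, we have $V^*=V^D$ for every cost function if and only if $\max\{\epsilon_f,0\}$ is increasing on $\Theta$.
\end{theorem}

\section{How Valuable Is Randomization?}\label{sec:value}

\subsection{Single-Peaked Densities}

Let $c(q)=q^p/p$ with $p>1$. Suprema over densities also range over their supports $\Theta$.

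\begin{theorem}\label{thm:sharp}
For every $p>1$,
\[
\sup_{f\textup{ single-peaked}}\frac{V^*}{V^D}=\sup_{f\textup{ decreasing}}\frac{V^*}{V^D}=K_p:=\frac{p^{p/(p-1)}}{p+1}.
\]
In particular, $K_2=4/3$, and $K_p$ increases to $e/2$ as $p\downarrow1$.
\end{theorem}

For single-peaked densities, lower censorship thus secures three quarters of the optimum under quadratic cost, and a fraction $2/e$ under any power cost.

The upper bound uses only the budget constraint $\E[w]\le\E[q]$. Let $V^B\ge V^*$ be the supremum of $\E[q]$ over all mechanisms satisfying this constraint. The next lemma explains why nothing is lost by discarding the rest of (MPS). In it, a mechanism is any pair \eqref{eq:nu} on $\R_+$ with $\nu$ finite and of bounded support. For a finite measure $\mu$ of types, $D(\mu)$ is the supremum of $\int q\d\mu$ over mechanisms with $w=q$, so that $D(F)=V^D$.

\begin{lemma}\label{lem:stack}
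Let $\mu$ be a finite measure on $(0,\infty)$ with bounded support, and let $(q,w)$ be a mechanism with $\int q\d\mu\ge\int w\d\mu>0$. Then
\[
\sup_f\frac{V^*}{V^D}\ge\frac{\int q\d\mu}{D(\mu)}.
\]
If $\mu$ has a decreasing density on $(0,\infty)$, the supremum may be restricted to decreasing $f$.
\end{lemma}

Taking $\mu=F$ shows that $\sup_fV^*/V^D=\sup_fV^B/V^D$. The construction places many copies of the economy $\mu$ at widely separated levels of ability. One additional group at the top is paid less than its quality. The surplus from that group covers any shortfall within the first copy. Since that copy balances its budget, the surplus passes intact to the next, and so on down. The resulting distributions are very dispersed.

\subsection{Beyond Single-Peaked Densities and Power Costs}

One might expect the bound $4/3$ to hold for every density. It does not, although a slightly larger bound does.

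\begin{theorem}\label{thm:all}
For $c(q)=q^2/2$, the supremum over all densities satisfies
\[
1.346<1+\frac{\ln2}{2}\le\sup_f\frac{V^*}{V^D}\le\frac{16+48\ln2}{35}<1.408 .
\]
\end{theorem}

By contrast, no bound is uniform over costs.

\begin{proposition}\label{prop:unbounded}
The ratio $V^*/V^D$ is unbounded over cost functions and decreasing densities.
\end{proposition}

When cost is nearly linear up to a capacity, many types can fall just short of breaking even. A small subsidy from a few able types then brings all of them into production.

\section{Conclusion}

For single-peaked densities, this paper determines which ratings are optimal, when a deterministic one is among them, and, under power costs, how much randomization can add. Two questions remain open for densities with several peaks. One is the exact constant in Theorem~\ref{thm:all}. The other is an explicit criterion for $V^*=V^D$ at a fixed cost when no cutoff satisfies (S) and (C).

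\appendix
\section{Proofs}

\subsection{Proof for Section~\ref{sec:det}}

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
Let $\nu$ represent a mechanism with $w=q$. Its mass is at most $q_{\max}$, and for every $s\ge0$,
\[
\int(s-\theta)_+\d\nu(\theta)=sq(s)-c(q(s))\le\int_0^{q_{\max}}(s-c'(x))_+\d x .
\]
The function $\psi$ is a nonnegative constant plus a nonnegative mixture of the functions $(s-\theta)_+$. Hence $\E[q]=\int G\d\nu\le\int\psi\d\nu\le\int_0^{q_{\max}}\psi(c'(x))\d x$.

Now let $\psi(\theta)=G(\theta_c)+R(\theta_0)(\theta_c-\theta)$ on $[0,\theta_c]$ and $\psi=G$ beyond $\theta_c$. By (S), $\psi\ge G$ with equality at $\theta_0$, and the slope of $\psi$ does not fall at $\theta_c$. By (C), $\psi$ is therefore convex. Since $\psi$ is affine on $[0,\theta_c]$ and $c'$ has mean $\theta_0$ on $[0,q_0]$,
\[
\int_0^\infty\psi(c'(x))\d x=q_0G(\theta_0)+\int_{q_0}^\infty G(c'(x))\d x .
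\]
This is the expected quality under lower censorship, so the bound is attained.
\end{proof}

\subsection{Proofs for Section~\ref{sec:stoch}}

\begin{proof}[Proof of Theorem~\ref{thm:kkt}]
\emph{Sufficiency.} Let $M$ support $(q,w)$, and let $(\tilde q,\tilde w)$ be feasible with measure $\tilde\nu$. Since $m$ is a mixture of indicators of upper intervals, (MPS) gives $\int(\tilde q-\tilde w)\d M\ge0$. Convexity gives $\tilde q-q\le[c(\tilde q)-c(q)]/c'(q)$ wherever $q>0$, hence $M$-almost everywhere. By \eqref{eq:nu} and Fubini's theorem,
\[
\E[\tilde q]-\E[q]\le\E[\tilde w-w]+\int\Bigl[\frac{c(\tilde q)-c(q)}{c'(q)}-(\tilde w-w)\Bigr]\d M=\int L\d(\tilde\nu-\nu)\le0 .
\]

\emph{Step 1: multipliers for the relaxation.} Define
\[
\Delta(\theta)=\frac1{G(\theta)}\int_\theta^{\tu}(q-w)\d F\quad(\theta<\tu),\qquad\Delta(\tu)=q(\tu)-w(\tu).
\]
The function $\Delta$ is continuous on $\Theta$, and it is concave in $\nu$ because $c^{-1}$ is concave. The relaxed problem is to maximize $\E[w]$ subject to $\Delta\ge0$. Call its value $V^R\ge V^*$. The schedules are monotone and bounded by $q_{\max}$, so a solution exists by Helly's selection theorem. A small atom at $\tl$ gives a constant $q$ with $w=c(q)/\tl<q$, so Slater's condition holds.

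By the multiplier theorem for convex programs with a Slater point (Luenberger 1969, Section~8.3, Theorem~1), there is a finite nonnegative measure $\Lambda$ on $\Theta$ such that every solution maximizes $\E[w]+\int\Delta\d\Lambda$ over all $\nu$ and satisfies $\int\Delta\d\Lambda=0$. We have $\int\Delta\d\Lambda=\int(q-w)\d M$ for the multiplier given by
\[
m(\theta)=\int_{[\tl,\theta]}\frac{\mathrm{d}\Lambda}{G},\qquad\bar m=\Lambda(\{\tu\}).
\]
By monotone convergence, the derivative of the Lagrangian in the direction $\delta_x$ is $L(x)$. Hence $L\le0$, and the case $x=\tl$ gives $\int\mathrm{d}M/c'(q)<\infty$. The two-sided derivative in the direction $\nu$ is $\int L\d\nu$, which must vanish. Thus $M$ supports every solution of the relaxed problem.

\emph{Step 2: no money is burnt if $f$ is strictly single-peaked.} Let $\theta_m$ be the mode, and suppose that a solution has $\Delta(\tl)>0$. Since $L(0)=1-M(\Theta)\le0$, we have $\Lambda\ne0$. So $\Delta$ has a first zero $\theta_1>\tl$, and $M$ has no mass below $\theta_1$. For $x\le\theta_1$ we therefore have $L=G-\ell$, where
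\[
\ell(x)=\int\bigl(1-x/c'(q)\bigr)\d M
\]
is affine and strictly decreasing. The function $G-\ell$ is strictly increasing on $[0,\tl]$, strictly concave on $[\tl,\theta_m]$, and strictly convex on $[\theta_m,\tu]$. It is nonpositive on $[0,\theta_1]$. Hence it has at most one zero in $[0,\min\{\theta_m,\theta_1\}]$ and none in $(\theta_m,\theta_1)$.

It follows that $\nu$ is carried on $[0,\theta_1)$ by a single point $t\ge\tl$. Because $\int_{\tl}^{\theta_1}(q-w)\d F>0$, the difference $q-w$ is a positive constant on $[t,\theta_1)$. In particular $\theta_1<\tu$, since otherwise $\Delta(\tu)>0$. For $\theta>\theta_1$ we have $\int_{\theta_1}^\theta(q-w)\d F\le0$, so $q(\theta_1)\le w(\theta_1)$.

Thus $\nu$ has an atom at $\theta_1$, across which $w$ rises by more than $q$. By \eqref{eq:nu}, this implies $c'(q(\theta_1))>\theta_1$. It also makes $\theta_1$ a second zero of $G-\ell$, so $\theta_1>\theta_m$. By strict convexity, $G-\ell>0$ to the right of $\theta_1$. For $x$ slightly above $\theta_1$,
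\[
L(x)=G(x)-\ell(x)+\int_{[\theta_1,x)}\bigl(1-x/c'(q)\bigr)\d M>0,
\]
a contradiction. Every relaxed solution is therefore feasible.

\emph{Step 3: single-peaked $f$.} The densities $f_n\propto f\exp(-(\theta-\theta_m)^2/n)$ are strictly single-peaked, and $f_n/f\to1$ uniformly. Mix a relaxed solution for $f$ with an arbitrarily small amount of the Slater point. The mixture has $\min\Delta>0$, so it satisfies the relaxed constraints for $f_n$ when $n$ is large. Hence $\liminf_nV^R(f_n)\ge V^R(f)$.

By Step~2, the relaxed solutions for $f_n$ are feasible for $f_n$. By Helly's theorem and bounded convergence, a subsequence converges almost everywhere to a mechanism that is feasible for $f$ and has value at least $V^R(f)$. So $V^*=V^R$. Every optimal mechanism then solves the relaxed problem, and Step~1 applies.
\end{proof}

\begin{lemma}\label{lem:perturb}
Consider a mechanism with $w=q$, and suppose that $q=q_f$ on an open interval $J\subset\Theta$. Some feasible mechanism has strictly higher expected quality in each of the following cases:
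\begin{enumerate}
\item[\textup{(a)}] $\epsilon_f(\theta_1)>\epsilon_f(\theta_2)$ for some $\theta_1<\theta_2$ in $J$;
\item[\textup{(b)}] the mechanism is lower censorship, $J=(\theta_c,\tu)\neq\emptyset$, and \textup{(E2)} fails.
\end{enumerate}
In case \textup{(a)}, the gain can be taken to depend only on $f$ and on the restriction of $c'$ to $q_f(J)$.
\end{lemma}

\begin{proof}
In case (a), let $g\ge0$ be smooth and supported near $\theta_1$, with $\E[g/\theta]=1$. In case (b), continuity lets us assume that (E2) fails at some $x>\theta_0$. Let $g=(\theta-x)_+\chi(\theta)$, where $\chi$ is a smooth cutoff with values in $[0,1]$ that equals one up to $\theta_c$ and vanishes from slightly above $\theta_c$ onward. In both cases, let $b$ be the square of a smooth function, with $\E[b/\theta]=1$, compactly supported in $J$ to the right of the support of $g$. Place it near $\theta_2$ in case (a) and near $\theta_c$ in case (b).

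For $\tau\ge0$ in a bounded range and small $\varepsilon>0$, put $h=g-\tau b$ and
\[
\tilde w=q+\varepsilon h',\qquad c(\tilde q)=c(q)+\varepsilon(\theta h'-h).
\]
Utility becomes $U+\varepsilon h$, so the envelope and participation conditions hold. The wage $\tilde w$ is increasing, because $q_f'$ is continuous and positive and the only jump of $h'$ is upward. Thus $(\tilde q,\tilde w)$ is a mechanism.

Let $\gamma=h/\theta$ on $J$. In case (b), let $\gamma=(\theta_c-x)/\theta_c$ on $[x,\theta_c]$. Set $\gamma=0$ elsewhere. Taylor's theorem gives, for a constant $C$,
\[
c(\tilde w)-c(\tilde q)=\varepsilon c'(q)\gamma+\rho,\qquad0\le\rho\le C\varepsilon^2(h')^2 .
\]
Hence $\tilde w\ge\tilde q$ on the support of $g$. Since $(b')^2$ is at most a multiple of $b$, we also have $\tilde w\le\tilde q$ on the support of $b$ for small $\varepsilon$. Moreover,
\[
\E[\tilde w-\tilde q]=\varepsilon(\tau_0-\tau)+O(\varepsilon^2),
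\]
where $\tau_0>0$ is the value of $\E[\gamma]$ at $\tau=0$. By continuity, the left side vanishes at some $\tau=\tau_0+O(\varepsilon)$. The sign pattern of $\tilde w-\tilde q$ then gives (MPS).

Integrating by parts, the gain is
\[
\varepsilon\E[h']=\varepsilon\bigl(\E[\epsilon_f\,g/\theta]-\tau_0\E[\epsilon_f\,b/\theta]\bigr)+O(\varepsilon^2).
\]
As the neighborhoods used to define $g$ and $b$ shrink, the bracket tends to $\epsilon_f(\theta_1)-\epsilon_f(\theta_2)>0$ in case (a). In case (b), it tends to
\[
\int_x^{\theta_c}\frac{\theta-x}{\theta}\,\epsilon_f\d F-\frac{\theta_c-x}{\theta_c}\,[F(\theta_c)-F(x)]\,\epsilon_f(\theta_c)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Lower censorship attains $V^D$, so necessity follows from Lemma~\ref{lem:perturb}. For sufficiency, I exhibit a supporting multiplier. The measure $\nu$ of lower censorship is carried by $\{\theta_0\}\cup[\theta_c,\tu)$.

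If $\theta_c\ge\tu$, take $m=0$ and $\bar m=\theta_cR(\theta_0)$. Then $L(x)=(\theta_c-x)[R(x)-R(\theta_0)]$, and (S) applies.

If $\theta_c<\tu$, integration by parts shows that the left side of (E2) is $\theta_c[R(x)-f(\theta_c)]$. We have $\epsilon_f(\theta_c)\ge0$ by (C) and $R(\theta_0)\ge f(\theta_c)$ by (S). By (E2) at $\theta_0$, some $x_0\in[\theta_0,\theta_c]$ therefore satisfies
\[
\epsilon_f(\theta_c)[F(\theta_c)-F(x_0)]=\theta_c[R(\theta_0)-f(\theta_c)].
\]
Let $m$ equal $0$ below $x_0$, $\epsilon_f(\theta_c)$ on $[x_0,\theta_c)$, and $\epsilon_f$ from $\theta_c$ on. It is increasing by (E1). Let $\bar m=\tu f(\tu)$. Since $mf/\theta=-f'$ above $\theta_c$, integration by parts gives $L=0$ on $[\theta_c,\tu)$ and
\[
L(x)=\frac{\theta_c-x}{\theta_c}\Bigl(\theta_c[R(x)-f(\theta_c)]-\int_x^{\theta_c}m\d F\Bigr)\qquad(x<\theta_c).
\]
This is nonpositive by (E2) for $x\ge x_0$ and by (S) for $x\le x_0$, and it vanishes at $\theta_0$. Theorem~\ref{thm:kkt} applies.
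\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
If $\max\{\epsilon_f,0\}$ is increasing, then $f$ is single-peaked. When $\theta_c<\tu$, condition (C) gives (E1), and (E2) holds because its weight lies in $[0,1]$.

Otherwise, by continuity, there is an interval $[\alpha,\beta]\subset\Theta$ on which $\epsilon_f>0$, with interior points $\theta_1<\theta_2$ such that $\epsilon_f(\theta_1)>\epsilon_f(\theta_2)$. For small $\delta>0$, choose a smooth cost with $c'(x)=\alpha+(\beta-\alpha)x$ on $[\delta,1]$ that rises fast enough afterward that $q_{\max}\le1+\delta$. Let $V^f=\int_0^\infty G(c'(x))\d x$ be the value of full revelation. By Lemma~\ref{lem:perturb}(a), $V^*-V^f$ is bounded away from zero as $\delta\to0$.

Let $\psi=G$ on $[\alpha,\beta]$. Extend it with slope $-\max f$ to the left and slope zero to the right. Then $\psi\ge G$ is convex and decreasing, and Lemma~\ref{lem:psi} gives
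\[
V^D\le\int_\delta^1G(c'(x))\d x+2\delta\psi(0)\le V^f+2\delta\psi(0).
\]
Thus $V^*>V^D$ for small $\delta$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:value}}

Write $\eta=1/(p-1)$.

\begin{proof}[Proof of Lemma~\ref{lem:stack}]
The functional $D$ is monotone, subadditive and positively homogeneous. Multiplying types by $\lambda$, and both $q$ and $w$ by $\lambda^\eta$, maps mechanisms to mechanisms. Multiplying types by $\lambda$ therefore multiplies $D$ by $\lambda^\eta$.

\emph{Step 1: normalization.} Multiplying $\nu$ by $\kappa^p$ multiplies $q$ by $\kappa$ and $w$ by $\kappa^p$. With $\kappa$ slightly below one, we get $\int(q-w)\d\mu>0$. This remains true after deleting the part of $\nu$ on $[0,a)$, for small $a>0$.

Next, multiply types by an independent factor with a smooth density supported in $[1,1+\varepsilon]$, keeping the mechanism fixed. The new $\mu$ has a smooth density on $(0,\infty)$, which is decreasing if the old one was. The value $D(\mu)$ rises by a factor of at most $(1+\varepsilon)^\eta$. The integrals of $q$ and $w$ converge to their old values as $\varepsilon\to0$, by right-continuity.

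These changes lower $\int q\d\mu/D(\mu)$ arbitrarily little. After rescaling, we may assume that $\mu$ is carried by $(0,1]$ and $\nu$ by $[a,1]$, with $a<1/2$. Put $s(x)=\int_{[x,\infty)}(q-w)\d\mu$ and $C=\int w\d\mu$. Then $s\ge-C$ everywhere, and $s\ge0$ outside $(a,1)$.

\emph{Step 2: stacking.} Let $\nu_0$ be an atom at $1/2$, small enough that the quality and wage it induces above $1/2$ satisfy $q_T>w_T$. Let $\mu_0$ have the constant density $2(C+2)/(q_T-w_T)$ on $(0,1]$. Fix $N$ and $\lambda<a$. For $j=1,\dots,N$, let $\mu_j$ and $\nu_j$ be the images of $\lambda^{-j\eta}\mu$ and $\lambda^{j\eta}\nu$ under $\theta\mapsto\lambda^j\theta$. Then $D(\mu_j)=D(\mu)$. Put $\hat\mu=\sum_{j=0}^N\mu_j$, and let $(\hat q,\hat w)$ be the mechanism of $\sum_{j=0}^N\nu_j$.

Consider a type $\lambda^j\theta$ with $\theta\in(0,1]$. The measures $\nu_i$ with $i<j$ contribute nothing to \eqref{eq:nu}. Those with $i>j$ contribute $O(\lambda^{(j+1)\eta})$ to $\hat w$ and $O(\lambda^{(j+1)p\eta})$ to $c(\hat q)$. Hence, as $\lambda\to0$, the pair $\lambda^{-j\eta}(\hat q,\hat w)(\lambda^j\theta)$ converges uniformly in $\theta$. The limit is $(q,w)(\theta)$ for $j\ge1$ and the mechanism of $\nu_0$ for $j=0$. Uniformly in $\theta\le1/2$, it follows that
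\[
S(\theta):=\int_{[\theta,1]}(\hat q-\hat w)\d\hat\mu=C+2+\sum_{j=1}^Ns(\theta/\lambda^j)+o(1).
\]
The intervals $(a\lambda^j,\lambda^j)$ are disjoint, so at most one summand is negative. Fix $\lambda$ so small that $S\ge1$ on $[0,1/2]$, that $\hat q-\hat w$ is a positive constant on $[1/2,1]$, and that $\int\hat q\d\hat\mu\ge N\int q\d\mu-1$. Then, for some $\delta>0$,
\begin{equation}\label{eq:slack}
S(\theta)\ge\delta\,\hat\mu([\theta,1])\qquad\text{for all }\theta\in[0,1].
\end{equation}

\emph{Step 3: spending the surplus.} Types below $a\lambda^N$ have $\hat q=\hat w=0$. Take a multiple of $\mu$ with mass greater than $S(0)/\delta$. Shrink its types until they all lie below $a\lambda^N$ and its value of $D$ is at most one. Add this measure to $\hat\mu$, and let $\mu'$ be the restriction of the sum to $\Theta=[\tl,1]$. Choose $\tl\in(0,a\lambda^N)$ so small that $\omega:=S(0)/\mu'(\Theta)\le\delta$.

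The mechanism $(\hat q,\hat w+\omega)$ satisfies (MPS) for $\mu'$. For $\theta\ge a\lambda^N$, this follows from \eqref{eq:slack}. For smaller $\theta$, the tail integral is $S(0)-\omega\mu'([\theta,1])\ge0$, with equality at $\tl$. The density of $\mu'$ is smooth and positive on $\Theta$, and it is decreasing if that of $\mu$ is. After normalizing $\mu'$ to a probability,
\[
\frac{V^*}{V^D}\ge\frac{N\int q\d\mu-1}{ND(\mu)+D(\mu_0)+1}.
\]
Since $\mu_0$ does not depend on $N$, letting $N\to\infty$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:VB}
For every density,
\[
V^B\le(\eta+1)\int_0^\infty\sup_{\theta>0}\,G(\theta)\Bigl(1-\frac{c'(x)}{p\theta}\Bigr)_+\d x.
\]
\end{lemma}

\begin{proof}
For $0<x\le q(\tu)$, let $\tau(x)=\inf\{\theta\geq0:q(\theta)\ge x\}>0$. The Stieltjes measures $\mathrm{d}q$ and $\mathrm{d}c(q)=\theta\d\nu$ are the images under $\tau$ of $\mathrm{d}x$ and $c'(x)\d x$. Hence
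\[
\E[q]=\int_0^{q(\tu)}G(\tau(x))\d x,\qquad\E[w]\ge\int_0^{q(\tu)}G(\tau(x))\frac{c'(x)}{\tau(x)}\d x .
\]
If $\E[w]\le\E[q]$, then $\E[q]\le(\eta+1)\E[q]-\eta\E[w]$. The claim follows because $\eta/(\eta+1)=1/p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Upper bound.} Let $f$ be single-peaked, and write the function attaining the bound in Lemma~\ref{lem:psi} as $\psi(\theta)=\int(s-\theta)_+\d\beta(s)$, with $\beta\ge0$. Then
\[
V^D=\iint(s-c'(x))_+\d x\d\beta(s)=\frac1{\eta+1}\int s^{\eta+1}\d\beta(s).
\]
For $u>0$, we have $\sup_\theta(s-\theta)_+(1-u/\theta)_+=(\sqrt s-\sqrt u)_+^2$. Apply Lemma~\ref{lem:VB} with $G\le\psi$ and substitute $x=(pu)^\eta$:
\[
V^B\le(\eta+1)p^\eta\int\!\!\int_0^s(\sqrt s-\sqrt u)^2\eta u^{\eta-1}\d u\d\beta(s)=\frac{p^\eta}{2\eta+1}\int s^{\eta+1}\d\beta(s).
\]
Thus $V^*/V^D\le p^\eta(\eta+1)/(2\eta+1)=K_p$.

\emph{Lower bound.} Let $\mu$ be uniform on $(0,1]$. If $w=q$, then $\int_0^1q=q(1)-c(q(1))\le1-1/p$. Hence $D(\mu)\le1/(\eta+1)$. The schedules
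\[
q(\theta)=p^\eta\theta^{2\eta},\qquad w(\theta)=p^\eta\,\frac{2\eta+2}{2\eta+1}\,\theta^{2\eta+1}\qquad(\theta\le1)
\]
satisfy $\theta w'=c'(q)q'$, so they form a mechanism. Both integrate to $p^\eta/(2\eta+1)$. By Lemma~\ref{lem:stack}, the supremum over decreasing densities is at least $K_p$.

Finally, the derivative of $\ln K_p$ has the sign of $2(p-1)-(p+1)\ln p<0$, and $K_p\to e/2$ as $p\downarrow1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
\emph{Lower bound.} Let $\mu$ have density $1/(2\theta^2)$ on $(1/2,1)$ and an atom of mass $1/2$ at $1$, so that $\mu([\theta,1])=1/(2\theta)$ on $[1/2,1]$. Consider the mechanism
\[
(q,w)=\begin{cases}(0,0),&\theta<1/2,\\(\theta,\theta-1/4),&1/2\le\theta<1,\\(2,9/4),&\theta\ge1.\end{cases}
\]
It has $\int q\d\mu=\int w\d\mu=1+\frac12\ln2$. By Lemma~\ref{lem:stack}, it suffices to show that $D(\mu)\le1$.

When $w=q$, each type picks the available quality closest to $\theta$. If $q(1)\le1$, then $\int q\d\mu\le1$. Otherwise, let $t=\inf\{\theta:q(\theta)>1\}\le1$, and put $a=q(t-)\le1$ and $b=q(t)\ge1$. No type in $[t,1]$ picks more than $b$, so $b=q(1)>1$ and $t=(a+b)/2>1/2$. Therefore
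\[
\int q\d\mu\le a+\frac{b-a}{2t}=1+a-\frac at\le1 .
\]

\emph{Upper bound.} By Lemma~\ref{lem:VB}, $V^B$ is at most the area of the union of the triangles
\[
T_\theta=\{(x,y)\in(0,\infty)^2:x/\theta+y/G(\theta)<2\},\qquad0<\theta<\tu .
\]
I construct a set $\Omega$ of area $|\Omega|\le V^D$ and compare the two areas ray by ray.

\emph{Step 1: the set $\Omega$.} For $a\ge0$, let $\Phi_0(a)=0$ and
\[
\Phi_{n+1}(a)=\sup_{\theta\ge a}\bigl\{2(\theta-a)G(\theta)+\Phi_n(2\theta-a)\bigr\}.
\]
Thus $\Phi_n(a)$ is the supremum of $\sum_i(x_i-x_{i-1})G(\frac{x_{i-1}+x_i}2)$ over chains $a=x_0\le\dots\le x_n$. For $a=0$, this sum is the expected quality when the agent chooses from $\{x_0,\dots,x_n\}$. Hence $\Phi_n(a)\le\Phi_{n+1}(0)\le V^D$.

Each $\Phi_n$ is convex, by induction. Indeed, fix $\theta$ and consider the function of $a$ that equals
\[
\max\{\Phi_n(a),\,2(\theta-a)G(\theta)+\Phi_n(2\theta-a)\}
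\]
for $a\le\theta$ and equals $\Phi_n(a)$ for $a\ge\theta$. It is convex on each side of $\theta$. It lies above $\Phi_n$ and touches it at $\theta$, so its slope does not fall at $\theta$. It is therefore convex, and $\Phi_{n+1}$ is the supremum of these functions over $\theta$.

The increasing limit $\Phi=\lim_n\Phi_n$ is convex, nonnegative, and zero beyond $\tu$. So its negated right derivative $\varphi$ is nonnegative and decreasing on $(0,\infty)$, with $\int\varphi\le V^D$. The recursion gives
\begin{equation}\label{eq:window}
\int_{\theta-h}^{\theta+h}\varphi\ge2hG(\theta)\qquad(0<h\le\theta).
\end{equation}
Let $\Omega=\{(x,y):x>0,\ 0<y<\varphi(x)\}$.

\emph{Step 2: $\Omega$ fills half of certain symmetric sets.} Fix $\theta\in(0,\tu)$ and put $g=G(\theta)$. By \eqref{eq:window}, $\Omega$ contains the rectangle $P=(0,\theta)\times(0,g)$. Let $b:[0,\theta)\to[0,g]$ be decreasing, and define
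\[
W=\{(\alpha,\beta):0\le\alpha<\theta,\ 0\le\beta<b(\alpha)\},\qquad B=\{(\theta\pm\alpha,\,g\pm\beta):(\alpha,\beta)\in W\},
\]
with all four choices of sign. I claim that $|\Omega\cap B|\ge2|W|$.

Let $h=\sup\{\alpha:\varphi(\theta-\alpha)<g+b(\alpha)\}$, with $h=0$ if there is no such $\alpha$. For $\alpha>h$, the vertical section of $\Omega\cap B$ at $\theta-\alpha$ already has length $2b(\alpha)$. For $\alpha<h$, monotonicity gives $\varphi(\theta\pm\alpha)<g+b(\alpha)$. The two sections at $\theta\pm\alpha$ then have total length at least
\[
2b(\alpha)+\varphi(\theta-\alpha)+\varphi(\theta+\alpha)-2g .
\]
Integrating over $\alpha$ and using \eqref{eq:window} proves the claim.

\emph{Step 3: cones.} For $v\in(0,1)$, let $k=(1+v)/(1-v)$ and $C_v=\{(x,y)\in(0,\infty)^2:1/k<x/y<k\}$. Apply Step~2 to
\[
W=\{(\alpha,\beta)\in\R_+^2:k\alpha+\beta<X,\ \alpha+k\beta<Y\},\qquad X=k\theta-g,\quad Y=kg-\theta .
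\]
These two inequalities ensure that $B\subset C_v$. Since $P\subset\Omega$ and $|B\cap P|=|W|$,
\[
|\Omega\cap C_v|\ge I(v):=|P\cap C_v|+|W| .
\]
The quantity $I(v)$ is symmetric in $(\theta,g)$, so to compute it we may assume $\theta\ge g$. Put $\sigma=(\theta-g)/(\theta+g)$. If $Y\le0$, then $W$ is empty and $|P\cap C_v|=g^2(k-1/k)/2$. If $Y>0$, then $|P\cap C_v|=\theta g-(\theta^2+g^2)/(2k)$. In that case $W$ is a triangle of area $Y^2/(2k)$ when $kY\le X$, which means $v^2\le\sigma$. Otherwise it is a quadrilateral of area $(2kXY-X^2-Y^2)/(2k(k^2-1))$. Adding up,
\[
I(v)=\frac{(\theta+g)^2}{2}\times\begin{cases}(1-\sigma)^2v/(1-v^2),&v^2\le\sigma,\\(v^2-\sigma^2)/v,&v^2\ge\sigma.\end{cases}
\]
Let $\pi(v)=12v^4(1-v^2)$. Substituting $\xi=v^2$,
\begin{align*}
\int_0^1\pi(v)I(v)\d v&=3(\theta+g)^2\Bigl[(1-\sigma)^2\int_0^\sigma\xi^2\d\xi+\int_\sigma^1\xi(1-\xi)(\xi-\sigma^2)\d\xi\Bigr]\\
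&=\frac{(\theta+g)^2}{4}(1-\sigma^2)^2=\frac{4\theta^2g^2}{(\theta+g)^2}.
\end{align*}

\emph{Step 4: integration over rays.} Steps 2 and 3 apply equally to $(\lambda\varphi,\lambda G)$ for any $\lambda>0$. With $C_v^\lambda=\{(x,y):(x,\lambda y)\in C_v\}$, they give
\[
\int_0^1\pi(v)\,|\Omega\cap C_v^\lambda|\d v\ge\frac{4\lambda\theta^2G(\theta)^2}{(\theta+\lambda G(\theta))^2}\qquad\text{for every }\theta\in(0,\tu).
\]
The right side is the value of $xy$ at the point where the ray $x=\lambda y$ leaves $T_\theta$, and the left side does not depend on $\theta$. In the coordinates $(\rho,\lambda)=(xy,x/y)$, the area element is $\mathrm{d}\rho\d\lambda/(2\lambda)$. A given point belongs to $C_v^\lambda$ for a set of $\lambda$ whose measure under $\mathrm{d}\lambda/(2\lambda)$ is $\ln k$. Therefore
\[
V^*\le\Bigl|\bigcup_\theta T_\theta\Bigr|\le|\Omega|\int_0^1\pi(v)\ln\frac{1+v}{1-v}\d v=\frac{16+48\ln2}{35}\,|\Omega| .
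\]
The last equality uses $\int_0^1v^{2n}\ln\frac{1+v}{1-v}\d v=(2\ln2+\sum_{j=1}^n1/j)/(2n+1)$ for $n=2,3$. Since $|\Omega|\le V^D$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unbounded}]
Fix $\varepsilon\in(0,1/2)$ and $\tl<1$ with $\tl(1+\varepsilon/6)>1$. Let $f$ be a smooth decreasing density on $[\tl,2]$ that equals $\varepsilon$ on $[1,2]$. Take smooth costs $c_n$ with $c_n(x)\to x$ for $x\le1$ and $c_n(x)\to\infty$ for $x>1$. Then $q_i(\theta)\to0$ for $\theta<1$, and $q_{\max}\to1$. Since $V^D\le\E[q_i]$, we get $\limsup_nV^D\le\varepsilon$.

Now assign quality $1/2$ to types below $3/2$ and quality $1$ to the rest, who have mass $\varepsilon/2$. Set the wage difference to $d_n=\frac23[c_n(1)-c_n(1/2)]\to\frac13$, which makes type $3/2$ indifferent. Set the lower wage to $\frac12+\frac\varepsilon2(\frac12-d_n)$, so that $\E[w]=\E[q]$. The lower wage tends to $\frac12(1+\varepsilon/6)$. For large $n$, it exceeds $1/2$, so (MPS) holds, and it exceeds $c_n(1/2)/\tl$, so every type participates. Hence $V^*\ge1/2$ and $\liminf_nV^*/V^D\ge1/(2\varepsilon)$.
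\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Amador, M. and K. Bagwell (2013), ``The theory of optimal delegation with an application to tariff caps.'' \emph{Econometrica}, 81, 1541--1599.
\item Dworczak, P. and G. Martini (2019), ``The simple economics of optimal persuasion.'' \emph{Journal of Political Economy}, 127, 1993--2048.
\item Kartik, N., A. Kleiner, and R. Van Weelden (2021), ``Delegation in veto bargaining.'' \emph{American Economic Review}, 111, 4046--4087.
\item Kleiner, A., B. Moldovanu, and P. Strack (2021), ``Extreme points and majorization: Economic applications.'' \emph{Econometrica}, 89, 1557--1593.
\item Kolotilin, A. and A. Zapechelnyuk (2025), ``Persuasion meets delegation.'' \emph{Econometrica}, 93.
\item Luenberger, D. G. (1969), \emph{Optimization by Vector Space Methods}. Wiley.
\item Rodina, D. and J. Farragut (2020), ``Inducing effort through grades.'' CRC TR 224 Discussion Paper 221.
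\item Saeedi, M. and A. Shourideh (2020), ``Optimal rating design.'' arXiv:2008.09529, 2020 version.
\item Xiao, P. (2026), ``Incentivizing agents through ratings.'' arXiv:2407.10525, first posted July 2024. Result numbers refer to the 2026 version.
\item Zapechelnyuk, A. (2020), ``Optimal quality certification.'' \emph{American Economic Review: Insights}, 2, 161--176.
\end{list}

\end{document}
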